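\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Sharp Uniqueness Classes for Quadratic Reflected BSDEs\\ with Unbounded Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much integrability is needed for comparison and uniqueness of real-valued reflected backward stochastic differential equations (RBSDEs) with quadratic generators and unbounded data. If the generator is only locally Lipschitz in the $z$-variable, the threshold is a Carleman condition on an exponential of the data. In particular, a double exponential moment suffices, whereas exponential moments of all orders do not. If the generator is convex or concave, a much weaker integral test applies, and it reaches the critical exponent. Both tests are shown to be exact by explicit examples with the generators $z|z|/2$ and $(z^+)^2/2$. The results are new without reflection as well, and the second example answers a question of Delbaen, Hu and Richou in the negative.
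\end{abstract}

\noindent{\bf Keywords:} Quadratic reflected backward stochastic differential equations, non-convex generator, comparison, Carleman's condition, critical exponent, non-uniqueness.

\tableofcontents

\section{Introduction}

Given a terminal condition $\xi$, a generator $f$ and an obstacle $L$, we study the RBSDE
\begin{equation}\label{RBSDE}
L_t\le Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^T Z_s\,dB_s,\qquad t\in[0,T],
\end{equation}
in which the increasing process $K$ is subject to the flat-off condition
\begin{equation}\label{flat}
\int_0^T (Y_t-L_t)\,dK_t=0 .
\end{equation}
The generator obeys $|f|\le\alpha+\beta|y|+\frac\gamma2|z|^2$, and neither $\xi$ nor $L$ is bounded. Our subject is the uniqueness of the solution.

The Lipschitz theory of \eqref{RBSDE} is due to \cite{EKPPQ}. For quadratic generators, the main results are the following.

\smallskip\noindent{\bf 1)} For bounded data, \cite{Ko} proved existence and uniqueness for BSDEs. Uniqueness needs a local Lipschitz condition in $z$, but no convexity. The reflected case is treated in \cite{KLQT,Li}. Existence for unbounded data was obtained in \cite{BH06,LX} and, in great generality, in \cite{EH11,EH13,Ba}.

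\smallskip\noindent{\bf 2)} For unbounded $\xi$ and a convex or concave generator, uniqueness for BSDEs was proved in \cite{BH08} among solutions with all exponential moments, and in \cite{DHR11} under an exponential moment of some order $\lambda>\gamma$. The order $\lambda=\gamma$ was reached in \cite{DHR15} for strongly convex generators. That paper asks whether strong convexity is needed.

\smallskip\noindent{\bf 3)} Bayraktar and Yao \cite{BY} developed the theory for unbounded obstacles. Their main well-posedness result (Corollary 5.1 there) gives a unique solution when $f$ is convex or concave in $z$ and $\xi^+\vee\sup_t|L_t|$ has all exponential moments. Their Theorem 6.1 gives uniqueness under a moment of order $\lambda>\gamma$ for concave generators only. Their Remark 6.1 explains why $K$ obstructs the convex case.

\smallskip\noindent{\bf 4)} For unbounded $\xi$ and non-convex generators, uniqueness is known for certain perturbations of convex generators \cite{FHT,WZF}, and for terminal values that are regular functionals of a diffusion \cite{BR}. Multiple solutions, outside the uniqueness classes above, appear in \cite{AIP,FMW}. We know of no earlier result that decides whether integrability alone can replace convexity when $\xi$ is unbounded.

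\smallskip
We show that it can, and we find the exact amount required. Let $f$ be locally Lipschitz in $z$, and let $\nu$ be the constant in (H4) below; for example, $\nu$ may be a Lipschitz constant of $\nabla_zf$. Put $\eta=e^{\beta T}(|\xi|\vee\sup_tL_t^+)$. Then the RBSDE is well posed as soon as
\begin{equation}\label{Carleman}
\sum_{n\ge1}\big(E[e^{n\nu\eta}]\big)^{-1/n}=\infty
\end{equation}
(Theorem \ref{thm:nonconvex} and Corollary \ref{cor:nonconvex}). This is Carleman's condition for $e^{\nu\eta}$. It holds, for instance, if $E[\exp(\e e^{\nu\eta})]<\infty$ for some $\e>0$. Conversely, every growth rate of the moments that makes the series converge admits a counterexample with $f(z)=\frac\nu2z|z|$ (Theorem \ref{thm:ex1}). In particular, the convexity assumption in \cite{BH08} and in Corollary 5.1 of \cite{BY} cannot simply be dropped.

For convex generators with $\beta=0$, we prove that two solutions satisfy $Y\le\wh Y$ whenever
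\[
E\big[\exp\{\gamma Y^+_*+\psi(Y^+_*\vee\wh Y^-_*)\}\big]<\infty
\quad\text{for a nondecreasing $\psi$ with}\quad \int_1^\infty\frac{\psi(x)}{x^2}\,dx=\infty .
\]
For $\beta>0$ the same holds with any $\lambda>\gamma$ in place of $\gamma$, and there is a symmetric statement for concave generators (Theorem \ref{thm:convex}). This contains Theorems 5.1, 5.2 and 6.1 of \cite{BY} and covers the convex case left out there. Every $\psi$ with a convergent integral admits a counterexample with $f(z)=\frac\gamma2(z^+)^2$ (Theorem \ref{thm:ex2}). Hence the answer to the question of \cite{DHR15} is negative.

Section \ref{sec:red} removes the reflection by a pathwise argument. Section \ref{sec:ex} records an existence result that is essentially known. Section \ref{sec:convex} refines the entropy method of \cite{DHR11}. Section \ref{sec:nonconvex} uses the classical Girsanov linearization, but replaces the BMO estimates of the bounded theory by a sum of test functions, one for each level of the solution. The examples are in Section \ref{sec:examples}.

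\subsection{Notation and Preliminaries}

Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\cF,P)$, let $(\cF_t)$ be its augmented filtration, and fix $T>0$. For a continuous process $X$, we write $X_*=\sup_{t\le T}|X_t|$ and $X^\pm_*=\sup_{t\le T}X_t^\pm$. The process is of class (D) if its values at stopping times are uniformly integrable. The $L^n$ norm is $\|\cdot\|_n$, the stochastic exponential is $\mathcal E$, and $\log(1/0)=\infty$. The letter $C$ denotes a finite constant that may change from line to line.

\subsection{Reflected BSDEs}

A parameter set $(\xi,f,L)$ consists of an $\cF_T$-measurable $\xi$, a progressively measurable generator $f(t,\omega,y,z)$, and a continuous adapted $L$ with $L_T\le\xi$. A solution of RBSDE$(\xi,f,L)$ is a triple $(Y,Z,K)$ satisfying \eqref{RBSDE} and \eqref{flat}. Here $Y$ and $K$ are continuous and adapted, $K$ increases from $0$, $Z$ is progressively measurable, and $\int_0^T(|Z_t|^2+|f(t,Y_t,Z_t)|)\,dt<\infty$ a.s. By uniqueness of the semimartingale decomposition, $Y$ determines $Z$ and $K$.

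The following hypotheses are understood to hold $dt\otimes dP$-a.e., with constants $\alpha,\beta,\kappa,\mu\ge0$ and $\gamma,\nu>0$. The first three are those of \cite{BY}.

\smallskip\noindent{\bf (H1)} $|f(t,y,z)|\le\alpha+\beta|y|+\frac\gamma2|z|^2$.

\smallskip\noindent{\bf (H2)} $|f(t,y,z)-f(t,y',z)|\le\kappa|y-y'|$.

\smallskip\noindent{\bf (H3)} $f$ is convex in $z$, or $f$ is concave in $z$.

\smallskip\noindent{\bf (H4)} For each $y$, the map $f(t,y,\cdot)$ is locally Lipschitz, and for a.e.\ $z$
\[
|\nabla_zf(t,y,z)|\le\mu(1+|z|),\qquad
\big|z\cdot\nabla_zf(t,y,z)-f(t,y,z)+f(t,y,0)\big|\le\mu(1+|z|)+\tfrac\nu2|z|^2 .
\]
The first inequality in (H4) is the usual local Lipschitz condition. The second one only names the constant $\nu$: it follows from the first with $\nu=3\mu$, after which $\mu$ is doubled. If $\nabla_zf$ is $\nu$-Lipschitz in $z$ and bounded at $z=0$, then (H4) holds with this $\nu$, by Taylor's formula.

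\section{Removing the Reflection}\label{sec:red}

In the comparison theorems, $(Y,Z,K)$ solves RBSDE$(\xi,f,L)$ and $(\wh Y,\wh Z,\wh K)$ solves RBSDE$(\hat\xi,\hat f,\wh L)$. We assume:

\smallskip\noindent{\bf (C1)} $\xi\le\hat\xi$ and $L\le\wh L$.

\smallskip\noindent{\bf (C2)} One of the two generators, denoted by $g$, satisfies (H1) and (H2), and $dt\otimes dP$-a.e.\ either

(i) $g=f$ and $f(t,\wh Y_t,\wh Z_t)\le\hat f(t,\wh Y_t,\wh Z_t)$, \ or \ (ii) $g=\hat f$ and $f(t,Y_t,Z_t)\le\hat f(t,Y_t,Z_t)$.

\smallskip
On $\{Y>\wh Y\}$ we have $Y>L$, so $dK=0$ there. Thus, in either case, $Y_T\le \wh Y_T$ and
\begin{equation}\label{subsuper}
\begin{gathered}
dY_t=-g(t,Y_t,Z_t)\,dt+dV_t+Z_t\,dB_t,\qquad d\wh Y_t=-g(t,\wh Y_t,\wh Z_t)\,dt-d\wh V_t+\wh Z_t\,dB_t,\\
dV\ge0\quad\text{and}\quad d\wh V\ge0\quad\text{on }\{Y>\wh Y\},
\end{gathered}
\end{equation}
for continuous adapted processes $V,\wh V$ of finite variation. The comparison proofs use the two equations only through \eqref{subsuper}. This system keeps its form when $(Y,\wh Y,g)$ is replaced by $(-\wh Y,-Y,-g(t,-y,-z))$, a substitution that exchanges convexity and concavity.

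\begin{lemm}\label{lem:red}
Assume {\rm(C1)} and {\rm(C2)}. Let $t_0<t_1\le T$ satisfy $Y_{t_1}\le\wh Y_{t_1}$ a.s.\ and $P(Y_{t_0}>\wh Y_{t_0})>0$. Then there exist $\delta>0$, an event $\Omega_0\in\cF_{t_0}$ of positive probability, a stopping time $\tau\le t_1$, and continuous adapted processes $U,\wh U$ such that, on $\Omega_0$ and for $t\in[t_0,\tau]$,
\begin{gather}
dU_t=-g(t,U_t,Z_t)\,dt+Z_t\,dB_t,\qquad d\wh U_t=-g(t,\wh U_t,\wh Z_t)\,dt+\wh Z_t\,dB_t,\label{forward}\\
\wh Y_t\le\wh U_t\le U_t\le Y_t .\notag
\end{gather}
Moreover $|U_{t_0}|\vee|\wh U_{t_0}|\le1/\delta$, and $N=U-\wh U$ satisfies $N_{t_0}\ge\delta$, $N>0$ on $[t_0,\tau)$, and $N_\tau=0$.
\end{lemm}

\begin{proof}
Let $\Omega_0=\{Y_{t_0}-\wh Y_{t_0}\ge\delta,\ |Y_{t_0}|\vee|\wh Y_{t_0}|\le1/\delta\}$, with $\delta$ so small that $P(\Omega_0)>0$. Solve \eqref{forward} forward in time from $U_{t_0}=Y_{t_0}$ and $\wh U_{t_0}=\wh Y_{t_0}$, with $Z$ and $\wh Z$ given. By (H1) and (H2), these are pathwise ordinary differential equations with unique solutions.

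Let $\tau_0=\inf\{t\ge t_0:Y_t\le\wh Y_t\}\le t_1$. We have $d(Y-U)=\rho\,(Y-U)\,dt+dV$ for a process $\rho$ with $|\rho|\le\kappa$. By \eqref{subsuper},
\[
Y_t-U_t=\int_{t_0}^te^{\int_s^t\rho_r\,dr}\,dV_s\ge0,\qquad t\in[t_0,\tau_0].
\]
In the same way $\wh Y\le\wh U$ on $[t_0,\tau_0]$. Hence $U_{\tau_0}\le\wh U_{\tau_0}$, and we can take $\tau=\inf\{t\ge t_0:U_t\le\wh U_t\}\le\tau_0$.
\end{proof}

Whenever we apply the lemma, we work under $P_0=P(\,\cdot\,|\Omega_0)$, with expectation $E_0$. Under $P_0$, the process $B$ is still a Brownian motion after time $t_0$. We write $\Delta=Z-\wh Z$.

\section{Existence}\label{sec:ex}

We use the following special case of the main theorem of \cite{EH13}. Let $L'\le L''$ be continuous adapted processes, with $L''$ an It\^o process and $L'_T\le\xi\le L''_T$. Let $f$ be continuous in $(y,z)$, with $|f(t,y,z)|\le\vartheta_t+C|z|^2$ for $y\in[L'_t,L''_t]$, where $\int_0^T\vartheta_t\,dt<\infty$ a.s. Then there is a continuous adapted $Y$ with $L'\le Y\le L''$, $Y_T=\xi$ and
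\[
dY_t=-f(t,Y_t,Z_t)\,dt-dK_t+dK'_t+Z_t\,dB_t,
\]
where the continuous increasing processes $K$ and $K'$ grow only on $\{Y=L'\}$ and $\{Y=L''\}$ respectively.

The next result follows from it by the domination argument of \cite{EH11,Ba}, with the bounds of \cite{BH06}. We include it for completeness and claim no novelty.

\begin{prop}\label{prop:ex}
Let $f$ be continuous in $(y,z)$ and satisfy, for some $\beta'\ge0$ and $\gamma'>0$,
\[
-\alpha-\beta'|y|-\tfrac{\gamma'}2|z|^2\le f(t,y,z)\le\alpha+\beta|y|+\tfrac\gamma2|z|^2 .
\]
Put $\bar\xi=\xi^+\vee L^+_*$ and assume $E[e^{\gamma e^{\beta T}\bar\xi}+e^{\gamma'e^{\beta'T}\xi^-}]<\infty$. Then RBSDE$(\xi,f,L)$ has a solution such that
\begin{equation}\label{apriori}
e^{\gamma e^{\beta t}Y_t^+}\le C\,E\big[e^{\gamma e^{\beta T}\bar\xi}\,\big|\,\cF_t\big],\qquad
e^{\gamma'e^{\beta't}Y_t^-}\le C\,E\big[e^{\gamma'e^{\beta'T}\xi^-}\,\big|\,\cF_t\big].
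\end{equation}
Every solution for which the two left-hand sides are of class (D) satisfies \eqref{apriori}.
\end{prop}

\begin{proof}
Let $a(t)=\alpha\int_0^te^{\beta s}ds$, and define $\overline Y$ by
\[
\exp\{\gamma(e^{\beta t}\overline Y_t+a(t))\}=E\big[\exp\{\gamma(e^{\beta T}(\bar\xi+1)+a(T))\}\,\big|\,\cF_t\big].
\]
Then $\overline Y\ge L^++1$. By It\^o's formula, $d\overline Y=-\bar f\,dt+\overline Z\,dB$ with
$\bar f=\alpha+\beta\overline Y+\frac\gamma2e^{\beta t}|\overline Z|^2\ge f(t,\overline Y,\overline Z)$.
Define $-\underline Y\ge1$ in the same way from $(\beta',\gamma',\xi^-)$, and apply the theorem above with $L'=L\vee\underline Y$ and $L''=\overline Y$.

On $\{Y=\overline Y\}$ we have $dK=0$, and $Z=\overline Z$ a.e.\ by the occupation time formula. Tanaka's formula for $\overline Y-Y\ge0$ therefore gives
\[
0\le\one_{\{Y=\overline Y\}}\,d(\overline Y-Y)=\one_{\{Y=\overline Y\}}\big((f(t,\overline Y,\overline Z)-\bar f)\,dt-dK'\big).
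\]
Hence $K'=0$. Likewise $dK$ does not charge $\{Y=\underline Y\}$. So $(Y,Z,K)$ solves RBSDE$(\xi,f,L)$, and \eqref{apriori} follows from $\underline Y\le Y\le\overline Y$.

Now let $Y$ be a solution with the class (D) property. The process $\exp\{\gamma(e^{\beta s}Y_s+a(s))\}$ is a local submartingale, hence a submartingale, from time $t$ until $\inf\{s\ge t:Y_s\le L_s^+\}\wedge T$. At that time $Y\le\bar\xi$, which gives the first bound. For the second, treat $-Y$ in the same way until $Y\ge0$; here $dK$ has the favorable sign.
\end{proof}

\section{Comparison for Convex or Concave Generators}\label{sec:convex}

\begin{thm}\label{thm:convex}
Assume {\rm(C1)} and {\rm(C2)}. Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing with
\begin{equation}\label{psi}
\int_1^\infty\frac{\psi(x)}{x^2}\,dx=\infty .
\end{equation}
Let $\lambda>\gamma$, or let $\lambda=\gamma$ and $\beta=0$. Suppose that one of the following holds:

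\smallskip\noindent{\rm(a)} $g$ is convex in $z$ and $E\big[\exp\{\lambda Y^+_*+\psi(Y^+_*\vee\wh Y^-_*)\}\big]<\infty$;

\smallskip\noindent{\rm(b)} $g$ is concave in $z$ and $E\big[\exp\{\lambda\wh Y^-_*+\psi(Y^+_*\vee\wh Y^-_*)\}\big]<\infty$.

\smallskip\noindent Then, almost surely, $Y_t\le\wh Y_t$ for all $t\in[0,T]$.
\end{thm}

\begin{proof}
By the symmetry of \eqref{subsuper}, we may assume (a). Choose $h>0$ with $\gamma e^{2\beta h}\le\lambda$. By backward induction and continuity, it suffices to show that $Y_{t_1}\le\wh Y_{t_1}$ implies $Y_{t_0}\le\wh Y_{t_0}$ when $0<t_1-t_0\le h$. Suppose that this fails, and apply Lemma \ref{lem:red}.

\smallskip\noindent{\bf 1)} Let $q_t$ be the subgradient of least norm of $g(t,U_t,\cdot)$ at $Z_t$. The subgradient inequality at the point $q_t/\gamma$ and (H1) give
\begin{equation}\label{fenchel}
q_t\cdot Z_t-g(t,U_t,Z_t)\ge\frac{|q_t|^2}{2\gamma}-\alpha-\beta|U_t| .
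\end{equation}
In particular $\int_{t_0}^\tau|q_t|^2dt<\infty$. Put $R_t=\sup_{s\in[t_0,t]}(U_s^+\vee\wh U_s^-)$. On $[t_0,\tau]$ we have $|U|\vee|\wh U|\le R\le Y^+_*\vee\wh Y^-_*$. For $n>1/\delta$, let
\[
\sigma_n=\tau\wedge\inf\Big\{t\ge t_0:R_t+\int_{t_0}^t(|q_s|^2+|Z_s|^2+|\wh Z_s|^2)\,ds\ge n\Big\}.
\]
Then $P_0(\sigma_n<\tau)\to0$. Let $D=\mathcal E(\int_{t_0}^\cdot q\,dB)$ and $dQ_n=D_{\sigma_n}dP_0$, and write $E_n$ for the expectation under $Q_n$. Under $Q_n$, the process $W=B-\int_{t_0}^\cdot q\,ds$ is a Brownian motion on $[t_0,\sigma_n]$. For a stopping time $\sigma\in[t_0,\sigma_n]$, the relative entropy is
\[
H(\sigma):=E_0[D_\sigma\log D_\sigma]=\tfrac12E_n\int_{t_0}^\sigma|q_s|^2ds .
\]
Let $\Lambda_t=\exp(\beta\int_{t_0}^t\sgn U_s\,ds)\in[e^{-\beta h},e^{\beta h}]$. By \eqref{fenchel}, the $Q_n$-drift of $\Lambda U$ is at least $\Lambda(|q|^2/(2\gamma)-\alpha)$. Taking expectations, we obtain
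\begin{equation}\label{entropy}
H(\sigma)\le\gamma e^{2\beta h}E_n[U_\sigma^+]+C\le\lambda E_n[U_\sigma^+]+C,
\end{equation}
with $C$ independent of $n$ and $\sigma$.

Jensen's inequality gives $E_n[X]\le H(\sigma_n)+\log E_0[e^X]$ for bounded $X$. Take $X=\lambda U^+_{\sigma_n}+\psi(R_{\sigma_n})$. The entropy cancels against \eqref{entropy}, and (a) yields
\begin{equation}\label{upper}
\sup_nE_n[\psi(R_{\sigma_n})]<\infty .
\end{equation}

\noindent{\bf 2)} Fix $x>1/\delta$ and let $\theta=\tau\wedge\inf\{t\ge t_0:R_t\ge x\}$. By \eqref{entropy}, $H(\sigma_n\wedge\theta)\le\lambda x+C$. Hence the densities $D_{\sigma_n\wedge\theta}$ are uniformly integrable, and $Q_n(\sigma_n<\theta)\to0$.

Convexity and (H2) give $g(t,U,Z)-g(t,\wh U,\wh Z)\le q\cdot\Delta+\kappa N$. So $e^{\kappa t}N_t$ is a $Q_n$-submartingale on $[t_0,\sigma_n]$. The variable $N_{\sigma_n\wedge\theta}$ is at most $2x$, and it vanishes unless $\sigma_n<\theta$ or $R_{\sigma_n}\ge x$. Therefore
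\[
\liminf_{n\to\infty}Q_n(R_{\sigma_n}\ge x)\ge\frac{\delta e^{-\kappa T}}{2x}.
\]
Take $x=2^j$ for all large $j$. By \eqref{upper} and Fatou's lemma, $\sum_j2^{-j}(\psi(2^j)-\psi(2^{j-1}))<\infty$. Summation by parts gives $\sum_j2^{-j}\psi(2^j)<\infty$, which contradicts \eqref{psi}.
\end{proof}

\begin{rem}\label{rem:holder}
By H\"older's inequality with $\psi(x)=\e x$, the moment condition in (a) can be met whenever $E[e^{\lambda_1Y^+_*}+e^{\lambda_2\wh Y^-_*}]<\infty$ for some $\lambda_1>\gamma$ and $\lambda_2>0$. The same holds for (b), with $\lambda_1$ and $\lambda_2$ exchanged. Nothing is assumed about $K$ or $\wh K$. When $f=\hat f$, only one side of (H1) is used, as in Theorem 6.1 of \cite{BY}. One may also take a sublinear function such as $\psi(x)=\e x/\log(e+x)$.
\end{rem}

\begin{cor}\label{cor:convex}
Let $f$ satisfy {\rm(H1)--(H3)} with $\beta>0$, and put $\bar\xi=\xi^+\vee L^+_*$.

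\smallskip\noindent{\rm(a)} Let $f$ be convex in $z$, and let $E[e^{\gamma e^{\beta T}\bar\xi}+e^{\e\xi^-}]<\infty$ for some $\e>0$. Then RBSDE$(\xi,f,L)$ has exactly one solution such that $\exp(\gamma e^{\beta t}Y_t^+)$ is of class (D) and $Y^-_*$ has some exponential moment.

\smallskip\noindent{\rm(b)} For concave $f$, the same holds with $\bar\xi,\xi^-$ interchanged and $Y^+,Y^-$ interchanged.
\end{cor}

\begin{proof}
We prove (a); the proof of (b) is the same. Since $0$ lies on the segment from $z$ to $-z/|z|$, convexity and (H1) give $f(t,0,z)\ge-C(1+|z|)$. By (H2), Proposition \ref{prop:ex} applies with $\beta'=\kappa$, $\gamma'=\e e^{-\kappa T}$ and a larger $\alpha$. By \eqref{apriori} and Doob's maximal inequality, the resulting solution is in the stated class.

For any solution in this class and any $s>0$, stopping at the first passage above $x$ gives
\[
P\Big(\sup_{t\ge s}Y_t^+>x\Big)\le C\exp(-\gamma e^{\beta s}x).
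\]
Since $\gamma e^{\beta s}>\gamma$, Theorem \ref{thm:convex} and Remark \ref{rem:holder}, applied on $[s,T]$, show that two such solutions agree there. Now let $s\downarrow0$.
\end{proof}

If (H1) holds with $\beta=0$, it holds with every $\beta>0$. In that case the corollary requires a moment of some order greater than $\gamma$. No condition is imposed on $L^-$.

\section{Comparison without Convexity}\label{sec:nonconvex}

\begin{thm}\label{thm:nonconvex}
Assume {\rm(C1)} and {\rm(C2)}, and let $g$ satisfy {\rm(H4)}. Put $R=\sup_{t\le T}e^{\beta t}(Y_t^+\vee\wh Y_t^-)$. If
\begin{equation}\label{tail}
\int_0^\infty e^{-\nu x}\,\log\frac1{P(R\ge x)}\,dx=\infty,
\end{equation}
then, almost surely, $Y_t\le\wh Y_t$ for all $t\in[0,T]$.
\end{thm}

The idea is as follows. Under the measure that linearizes the difference of two solutions, their average has an inward drift of at most $\nu/2$ per unit of quadratic variation. So it exceeds the level $k$ at a rate of at least order $e^{-\nu k}$ in that clock. On the other hand, the tail bound makes it very unlikely to exceed $k$ before the clock reaches a multiple of $\log(1/P(R\ge k))$. Under \eqref{tail}, these two facts are incompatible.

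\begin{proof}
Multiplying both solutions by $\nu$, we may assume $\nu=1$. Suppose that $P(Y_{t_0}>\wh Y_{t_0})>0$ for some $t_0<T$, and apply Lemma \ref{lem:red} with $t_1=T$. All processes below are considered on $[t_0,\tau]$.

\smallskip\noindent{\bf 1) Linearization.} Put $\bar U=(U+\wh U)/2$, $\bar Z=(Z+\wh Z)/2$ and $G(z)=g(t,\bar U_t,z)$. We claim that some progressively measurable process $b$ satisfies
\begin{gather}
b\cdot\Delta=G(Z)-G(\wh Z),\qquad |b|\le C(1+|\bar Z|+|\Delta|),\label{b1}\\
|b\cdot Z-G(Z)+G(0)|\le\tfrac12|\bar Z|^2+C(1+|\Delta|)(1+|\bar Z|+|\Delta|).\label{b2}
\end{gather}
Let $G_n$ be a mollification of $G$ at scale $1/n$. By (H4), for all $z$,
\[
|\nabla G_n(z)|\le C(1+|z|),\qquad|z\cdot\nabla G_n(z)-G_n(z)+G(0)|\le\tfrac12|z|^2+C(1+|z|).
\]
Set $z_s=\wh Z+s\Delta$ and $b_n=\int_0^1\nabla G_n(z_s)\,ds$. Then $b_n\cdot\Delta=G_n(Z)-G_n(\wh Z)$, and
\[
b_n\cdot Z-G_n(Z)=\int_0^1\big(z_s\cdot\nabla G_n(z_s)-G_n(z_s)\big)ds+\int_0^1\big((Z-z_s)\cdot\nabla G_n(z_s)-G_n(Z)+G_n(z_s)\big)ds .
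\]
We have $|z_s|\le|\bar Z|+|\Delta|$, and the last integrand is at most $C|\Delta|(1+|\bar Z|+|\Delta|)$ in modulus. So every cluster point of $(b_n)$ satisfies \eqref{b1} and \eqref{b2}. Let $b$ be the lexicographically smallest one.

Let $W=B-\int_{t_0}^\cdot b\,ds$. By \eqref{b1} and (H2), $dN=\rho N\,dt+\Delta\,dW$ with $|\rho|\le\kappa$. Define
\[
M=e^{-\int_{t_0}^\cdot\rho\,ds}N,\quad\zeta=e^{-\int_{t_0}^\cdot\rho\,ds}\Delta,\quad S=e^{\beta t}\bar U,\quad v=e^{\beta t}\bar Z,\quad J=1+|\zeta|^2 .
\]
Then $dM=\zeta\,dW$ and $dS=\mathfrak m\,dt+v\,dW$. By \eqref{b1} and (H2),
\[
\big|e^{-\beta t}\mathfrak m-\beta\bar U-(b\cdot Z-G(Z))\big|\le\kappa N .
\]
Since $|G(0)|\le\alpha+\beta|\bar U|$, the bound \eqref{b2} gives
\begin{equation}\label{drift}
\sgn(S)\,\mathfrak m\ge-\tfrac12|v|^2-C\sqrt J\,|v|-C(1+M)J .
\end{equation}
We also define
\[
A_t=\int_{t_0}^t(|v_s|^2+J_s)\,ds,\qquad \Gamma=|S|+\tfrac12e^{\beta t}N=e^{\beta t}(U^+\vee\wh U^-).
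\]
With $c=\frac12e^{-\kappa T}$ and a constant $C_1\ge2$, we have
\begin{equation}\label{basic}
|S|+cM\le\Gamma\le R,\qquad\int_{t_0}^t|b_s|^2ds\le C_1A_t .
\end{equation}

\noindent{\bf 2) Localization.} Let $\ell(x)=\log(1/P(R\ge x))$. For $k\in\mathbb N$, put $a_k=e^k\wedge\big(\ell(k)/(2C_1)\big)$. Since $\ell$ is nondecreasing, \eqref{tail} gives $\sum_ka_ke^{-k}=\infty$. The series still diverges if we keep only the indices with $a_k\ge k$.

Let $k_0>e^{\beta T}/\delta$, and let $\cK$ be a finite nonempty set of such indices, all at least $k_0$. The constants below depend on neither $k_0$ nor $\cK$. Put $a=\max_{k\in\cK}a_k$ and
\[
\tau_k=\inf\{t\in[t_0,\tau]:\Gamma_t\ge k\},\qquad F_k=\{\tau_k\le\tau,\ A_{\tau_k}<a_k\}.
\]
Let $\theta$ be the smallest of the following times: $\tau$, the time at which $A$ reaches $a$, and those $\tau_k$, $k\in\cK$, for which $F_k$ occurs. This is a stopping time, and by construction
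\begin{equation}\label{confine}
t\le\theta,\quad k\in\cK,\quad A_t<a_k\qquad\Longrightarrow\qquad\Gamma_t\le k .
\end{equation}
As $A_t<a$ for $t<\theta$, the processes $S$, $M$ and $A$ are bounded on $[t_0,\theta]$. Let $D=\mathcal E(\int_{t_0}^\cdot b\,dB)$. By Novikov's criterion, $dQ=D_\theta\,dP_0$ defines a probability measure, under which $W$ is a Brownian motion up to $\theta$. All the stochastic integrals below are $Q$-martingales on $[t_0,\theta]$.

Let $F_k'=F_k\cap\{\theta=\tau_k\}$. On this event $R\ge k$, $M_\theta\le k/c$ and $\int_{t_0}^\theta|b|^2ds\le C_1a_k$. The process $D^2\exp(-\int_{t_0}^\cdot|b|^2ds)$ equals $\mathcal E(2\int_{t_0}^\cdot b\,dB)$, so it has $P_0$-expectation $1$ at time $\theta$. By the Cauchy--Schwarz inequality,
\[
Q(F_k')\le e^{C_1a_k/2}P_0(R\ge k)^{1/2}\le Ce^{-C_1a_k/2}\le Ce^{-k}.
\]
Outside these events and $\{A_\theta=a\}$, we have $\theta=\tau$ and $M_\theta=0$. Hence
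\[
\delta\le E_Q[M_\theta]\le E_Q[M_\theta;A_\theta=a]+C\sum_{k\ge k_0}ke^{-k}.
\]
We now fix $k_0$ so large that, for every $\cK$,
\begin{equation}\label{survive}
E_Q[M_\theta;A_\theta=a]\ge\delta/2 .
\end{equation}

\noindent{\bf 3) Test functions.} For $p>0$, let $\phi_p(x)=e^{p|x|}-1-p|x|$, which is of class $C^2$. For $k\in\cK$, set
\[
\Phi_k=e^{-k}\phi_1+e^{-3k/2}\phi_{3/2},\qquad w_k=e^{|S|-k},\qquad\chi_k=\big((1-A/a_k)^+\big)^3,\qquad X_k=(1+M)\chi_k\Phi_k(S).
\]
Both $X_k$ and its drift vanish on $\{A\ge a_k\}$. On $\{A<a_k\}$ and up to time $\theta$, we have $w_k\le1$ by \eqref{confine}. A direct computation then gives
\[
0\le\Phi_k(S)\le2w_k,\qquad0\le\sgn(S)\Phi_k'(S)\le3w_k,\qquad\Phi_k''(S)-|\Phi_k'(S)|\ge e^{-k}+\tfrac34w_k^{3/2}.
\]
By It\^o's formula, the $Q$-drift of $X_k$ is
\[
\mathfrak d_k=(1+M)\Big\{\chi_k\big(\tfrac12\Phi_k''(S)|v|^2+\Phi_k'(S)\mathfrak m\big)-3a_k^{-1}\chi_k^{2/3}\Phi_k(S)\dot A\Big\}+\chi_k\Phi_k'(S)\,v\cdot\zeta ,
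\]
where $\dot A=|v|^2+J$. Using \eqref{drift}, we obtain
\[
\frac{\mathfrak d_k}{1+M}\ge\chi_k\big(\tfrac12e^{-k}+\tfrac38w_k^{3/2}\big)|v|^2-C\chi_kw_k\sqrt J\,|v|-C\chi_kw_k(1+M)J-6a_k^{-1}\chi_k^{2/3}w_k\dot A .
\]
Young's inequality gives
\[
Cw_k\sqrt J\,|v|\le\tfrac18w_k^{3/2}|v|^2+C'w_k^{1/2}J,\qquad6a_k^{-1}\chi_k^{2/3}w_k\le\tfrac14\chi_kw_k^{3/2}+C'a_k^{-3}.
\]
The terms in $w_k^{3/2}|v|^2$ cancel. Since $e^{-k}\le w_k\le1$, what remains is
\begin{equation}\label{key}
\mathfrak d_k\ge(1+M)\Big(\tfrac12e^{-k}\chi_k-Ca_k^{-3}\one_{\{A<a_k\}}\Big)\dot A-C(1+M)^2w_k^{1/2}\one_{\{A<a_k\}}J .
\end{equation}

\noindent{\bf 4) Summation over the levels.} By \eqref{confine} and \eqref{basic}, on $[t_0,\theta]$,
\[
\sum_{k\in\cK}w_k^{1/2}\one_{\{A<a_k\}}\le\sum_{k\ge\Gamma}e^{(|S|-k)/2}\le3e^{-cM/2}.
\]
It follows that $0\le\sum_kX_k\le C$. It also follows that the last terms in \eqref{key} add up to at most $Ce^{-cM/4}J$ in modulus. It\^o's formula for $e^{-cM/4}\in(0,1]$ gives
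\[
E_Q\int_{t_0}^\theta e^{-cM_t/4}J_t\,dt\le T+32/c^2 .
\]
Since $M$ is a martingale, every bounded Borel function $\varphi$ satisfies
\[
E_Q\int_{t_0}^\theta(1+M_t)\varphi(A_t)\,dA_t=E_Q\Big[(1+M_\theta)\int_0^{A_\theta}\varphi(s)\,ds\Big].
\]
Now sum \eqref{key} over $k\in\cK$, integrate over $[t_0,\theta]$ and take expectations. As $E_Q[M_\theta]\le2/\delta$ and $a_k\ge k$,
\[
\frac12\sum_{k\in\cK}e^{-k}\,E_Q\Big[(1+M_\theta)\int_0^{A_\theta}\big((1-s/a_k)^+\big)^3ds\Big]\le C+C\sum_{k\in\cK}a_k^{-2}\le C .
\]
On $\{A_\theta=a\}$ the inner integral equals $a_k/4$. By \eqref{survive}, we conclude that $\frac{\delta}{16}\sum_{k\in\cK}a_ke^{-k}\le C$ for every $\cK$. This contradicts the divergence of the series.
\end{proof}

\begin{cor}\label{cor:nonconvex}
Let $f$ satisfy {\rm(H1)}, {\rm(H2)} and {\rm(H4)}, and let $\eta=e^{\beta T}(|\xi|\vee L^+_*)$ satisfy \eqref{Carleman}. Then RBSDE$(\xi,f,L)$ has exactly one solution for which $\exp(\gamma e^{\beta t}|Y_t|)$ is of class (D). For this solution, $Y_*$ has exponential moments of all orders.
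\end{cor}

\begin{proof}
Condition \eqref{Carleman} forces all exponential moments of $\eta$ to be finite. Apply Proposition \ref{prop:ex} with $(\beta',\gamma')=(\beta,\gamma)$. A solution in the stated class exists, and every such solution satisfies
\[
\sup_te^{\beta t}|Y_t|\le X:=C+\tfrac1\gamma\log\sup_tE[e^{\gamma\eta}\,|\,\cF_t].
\]
Let $m_n=\|e^{\nu X}\|_n$. Doob's inequality gives $m_n\le C\|e^{\nu\eta}\|_n$ for $n\ge2\gamma/\nu$. Hence every $m_n$ is finite and $\sum_n1/m_n=\infty$.

By Markov's inequality, $P(X\ge x)\le e^{-n}$ whenever $e^{\nu x}\ge e\,m_n$. Since $(m_n)$ is nondecreasing,
\[
\int_0^\infty e^{-\nu x}\log\frac1{P(X\ge x)}\,dx\ge\sum_n\int_0^\infty e^{-\nu x}\one_{\{e^{\nu x}\ge e\,m_n\}}\,dx=\sum_n\frac1{\nu e\,m_n}=\infty .
\]
For any two solutions in the class we have $R\le X$, so Theorem \ref{thm:nonconvex} applies in both directions.
\end{proof}

\section{Non-uniqueness}\label{sec:examples}

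We now show that the tests \eqref{psi}, \eqref{tail} and \eqref{Carleman} are exact. We take $d=1$; for larger $d$, use one coordinate of $B$. Consider the generators
\[
f_1(z)=\tfrac12z|z|,\qquad f_0(z)=\tfrac12(z^+)^2 .
\]
Both have $1$-Lipschitz derivatives and satisfy (H1), (H2), (H4) with $\alpha=\beta=0$ and $\gamma=\nu=1$. Moreover $f_0$ is convex. Other values of $\gamma=\nu$ follow by scaling $Y$.

We construct pairs of solutions $\wh Y\le Y$ of the BSDE without obstacle. They also solve the RBSDE with $L=\wh Y-1$ and $K=0$. The construction is a repeated two-point splitting, in the spirit of the classical doubling strategy.

Fix $\iota\in\{0,1\}$. A \emph{zigzag} is a sequence $(y_n,\hat y_n)_{n\ge0}$ in $\R^2$ with two properties. The gaps $r_n=y_n-\hat y_n$ are positive and strictly increasing. From $n-1$ to $n$, both coordinates strictly increase if $n$ is odd and strictly decrease if $n$ is even. For odd $n$, put $\varphi_n(y)=e^y$. For even $n$, put $\varphi_n(y)=e^{-y}$ if $\iota=1$, and $\varphi_n(y)=-y$ if $\iota=0$.

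\begin{lemm}\label{lem:zigzag}
For every zigzag, there are $p_n\in(0,1)$ and $c_n\in\R$, $n\ge1$, such that
\begin{equation}\label{split}
\varphi_n(y_{n-1})=p_n\varphi_n(y_n)+(1-p_n)\varphi_n(c_n),\qquad
\varphi_n(\hat y_{n-1})=p_n\varphi_n(\hat y_n)+(1-p_n)\varphi_n(c_n).
\end{equation}
With $l_n=-\log(1-e^{r_{n-1}-r_n})$, they satisfy
\[
\begin{array}{lll}
n\text{ odd:}&p_n\le e^{y_{n-1}-y_n},&\hat y_{n-1}-l_n\le c_n<\hat y_{n-1};\\[2pt]
n\text{ even, }\iota=1:&p_n\le e^{\hat y_n-\hat y_{n-1}},&y_{n-1}<c_n\le y_{n-1}+l_n;\\[2pt]
n\text{ even, }\iota=0:&p_n=r_{n-1}/r_n,&y_{n-1}<c_n .
\end{array}
\]
Suppose that $\prod_np_n=0$. Then there is a random integer $I\ge1$ with $P(I>n)=p_1\cdots p_n$, such that the BSDE with generator $f_\iota$ and terminal value $c_I$ has two solutions $\wh Y\le Y$ with $(Y_0,\wh Y_0)=(y_0,\hat y_0)$.

These solutions perform $I$ steps and then remain constant. During step $n$, the process $\varphi_n(Y)$ is a martingale started from $\varphi_n(y_{n-1})$, $Y$ stays between $c_n$ and $y_n$, and $\wh Y$ stays between $c_n$ and $\hat y_n$.
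\end{lemm}

\begin{proof}
Let $n$ be odd. Subtracting the two equations in \eqref{split} determines $p_n$, and then $c_n$:
\[
p_n=e^{y_{n-1}-y_n}\frac{1-e^{-r_{n-1}}}{1-e^{-r_n}},\qquad
(1-p_n)e^{c_n}=e^{\hat y_{n-1}}\frac{1-e^{r_{n-1}-r_n}}{1-e^{-r_n}}>0 .
\]
This gives the bound on $p_n$ and the lower bound on $c_n$. The upper bound follows from \eqref{split} and $\hat y_n>\hat y_{n-1}$. For even $n$ and $\iota=1$, apply this computation to $(-\hat y,-y)$. For even $n$ and $\iota=0$, the equations are linear.

Let $t_n=(1-2^{-n})T$. Choose $\vartheta_n$ so that $\mathcal A_n=\{B_{t_n}-B_{t_{n-1}}>\vartheta_n\}$ has probability $p_n$. Let $I$ be the first $n$ for which $\mathcal A_n$ fails; it is finite almost surely. The martingale $\pi^n_t=P(\mathcal A_n\,|\,\cF_t)$ satisfies $d\pi^n=\zeta^n\,dB$ with $\zeta^n>0$ on $(t_{n-1},t_n)$. On $\{I\ge n\}$ and for $t\in[t_{n-1},t_n]$, which is step $n$, define
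\[
\varphi_n(Y_t)=\pi^n_t\varphi_n(y_n)+(1-\pi^n_t)\varphi_n(c_n),\qquad
\varphi_n(\wh Y_t)=\pi^n_t\varphi_n(\hat y_n)+(1-\pi^n_t)\varphi_n(c_n).
\]
Put $Y=\wh Y=c_I$ on $[t_I,T]$. By \eqref{split}, both processes are continuous. During step $n$, It\^o's formula gives
\[
dY=-\frac{\varphi_n''(Y)}{2\varphi_n'(Y)}Z^2\,dt+Z\,dB,\qquad Z=\zeta^n\,\frac{\varphi_n(y_n)-\varphi_n(c_n)}{\varphi_n'(Y)}.
\]
Since $\varphi_n(y_n)>\varphi_n(c_n)$, the process $Z$ is positive for odd $n$ and negative for even $n$. In each case the drift is therefore $-f_\iota(Z)$. The same argument applies to $\wh Y$. Each path performs finitely many steps, so $\int_0^T(Z_t^2+\wh Z_t^2)\,dt<\infty$.
\end{proof}

\begin{thm}\label{thm:ex1}
Let $\ell:[0,\infty)\to[0,\infty)$ be nondecreasing with $\int_0^\infty e^{-x}\ell(x)\,dx<\infty$. Then, for some terminal value, the BSDE with generator $\frac12z|z|$ has two distinct solutions $Y,\wh Y$ with
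\[
E\big[\exp\ell(Y_*\vee\wh Y_*)\big]<\infty .
\]
Moreover, for any sequence $1\le m_1\le m_2\le\cdots$ with $\sum_n1/m_n<\infty$, there is such an example with $\|e^{Y_*\vee\wh Y_*}\|_n\le Cm_n$ for all $n$.
\end{thm}

\begin{proof}
Adding $x$ to $\ell$, we may assume that $\ell$ is unbounded. For $n\ge2\ell(0)$, let $k_n=\sup\{x\ge0:\ell(x)\le n/2\}$. Then
\[
\sum_ne^{-k_n}=\sum_n\int_{k_n}^\infty e^{-x}dx\le2\int_0^\infty e^{-x}\ell(x)\,dx<\infty .
\]
Choose $n_0$ so that $\sum_{n\ge n_0}e^{6-k_n}\le\frac12$. Put $\e_n=e^{6-k_n}$ for $n\ge n_0$, and $\e_n=1/(2n_0)$ for $1\le n<n_0$.

Consider the zigzag with $r_n=1+\e_1+\dots+\e_n\in[1,2]$, $\hat y_n=0$ for even $n$, and $\hat y_n=2$ for odd $n$. Lemma \ref{lem:zigzag} with $\iota=1$ gives $p_n\le e^{-2}$ and $l_n\le\log(2/\e_n)$. During step $n$, therefore, $|Y|\vee|\wh Y|\le5+\log(1/\e_n)$. For $n\ge n_0$ this bound equals $k_n-1$. Hence
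\[
E\big[\exp\ell(Y_*\vee\wh Y_*)\big]\le C+\sum_{n\ge n_0}e^{-2(n-1)}e^{n/2}<\infty .
\]

For the last assertion, take $\ell(x)=\sum_j(x-\log m_j)^+$. Then $\int_0^\infty e^{-x}\ell(x)\,dx=\sum_j1/m_j<\infty$, and $nx\le n\log m_n+\ell(x)$ for all $n$ and $x$.
\end{proof}

\begin{thm}\label{thm:ex2}
Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\int_1^\infty\psi(x)x^{-2}dx<\infty$. Consider the BSDE with the convex generator $\frac12(z^+)^2$.

\smallskip\noindent{\rm(a)} For some terminal value, it has two distinct solutions $-1\le\wh Y\le Y$ with $E[\exp\{Y_*+\psi(Y_*)\}]<\infty$.

\smallskip\noindent{\rm(b)} For some terminal value, it has two distinct solutions $\wh Y\le Y\le0$ with $E[\exp\psi(\wh Y_*)]<\infty$.
\end{thm}

\begin{proof}
For $k\ge0$, put
\[
\psi_k=\psi(2^{k+6})+k+2,\qquad x_k=\sum_{i\ge k}2^{k-i-1}\psi_i .
\]
The series converges by assumption, and $x_k=o(2^k)$. We have $x_{k+1}=2x_k-\psi_k$. Since $(\psi_i)$ is strictly increasing,
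\[
u_k:=x_{k+1}-x_k=x_k-\psi_k>0 .
\]
We apply Lemma \ref{lem:zigzag} with $\iota=0$ and the gaps $r_{2k}=2^{k+2}-2$, $r_{2k+1}=2^{k+2}-1$. Then $r_{2k+2}=2r_{2k+1}$, so that
\[
p_{2k+2}=\tfrac12,\qquad c_{2k+2}=2y_{2k+1}-y_{2k+2},\qquad c_{2k+1}\ge\hat y_{2k}-1 .
\]
We refer to steps $2k+1$ and $2k+2$ together as stage $k$.

\smallskip\noindent{\bf (a)} Take $y_{2k}=r_{2k}$ and $y_{2k+1}=y_{2k+2}+u_k$. This is a zigzag with $\hat y_{2k}=0$, so $\wh Y\ge-1$. During stage $k$ we have $Y\le c_{2k+2}=y_{2k+1}+u_k$, which is at most $2^{k+4}$ for large $k$. The bounds on the odd-indexed $p_n$ telescope:
\[
P(I>2k)\le\prod_{i<k}e^{y_{2i}-y_{2i+2}-u_i}=Ce^{-y_{2k}-x_k}.
\]
Condition on $\{I>2k\}$. During step $2k+1$, the martingale $e^Y$ starts from $e^{y_{2k}}$ and is bounded by $e^{y_{2k+1}}$. By Doob's maximal inequality, its supremum has mean at most $e^{y_{2k}}(1+y_{2k+1})$. Step $2k+2$ takes place with probability at most $e^{y_{2k}-y_{2k+1}}$, and during it $e^Y\le e^{y_{2k+1}+u_k}$.

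For large $k$, stage $k$ thus contributes to $E[\exp\{Y_*+\psi(Y_*)\}]$ at most
\[
Ce^{-x_k}\big(1+y_{2k+1}+e^{u_k}\big)e^{\psi(2^{k+4})}\le C2^ke^{-\psi_k+\psi(2^{k+4})}\le C2^ke^{-k}.
\]
These terms are summable.

\smallskip\noindent{\bf (b)} Take $y_0=-x_0-2$, $y_{2k+1}=-x_k$ and $y_{2k+2}=-2x_k$. Since $y_{2k+3}-y_{2k+2}=\psi_k\ge2$, this is a zigzag. We have $c_{2k+2}=0$, so $Y\le0$. For large $k$, we have $\wh Y\ge-2^{k+4}$ during stage $k$, and
\[
P(I>2k)\le p_{2k-1}\le e^{-\psi_{k-2}}=e^{-\psi(2^{k+4})-k}.
\]
Summing over $k$ gives $E[\exp\psi(\wh Y_*)]<\infty$.
\end{proof}

\begin{rem}
1) Take $\ell(x)=e^{x/2}$ in Theorem \ref{thm:ex1}. Then $\xi$, $L_*$, $Y_*$ and $\wh Y_*$ have all exponential moments. By Proposition 2.2 of \cite{BY}, $\int_0^T(Z_t^2+\wh Z_t^2)\,dt$ has all moments. So both solutions lie in the class of Corollary 5.1 of \cite{BY}. That corollary is therefore false without (H3), even for a generator with a Lipschitz derivative.

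\smallskip\noindent 2) The factor $e^{\beta T}$ in Corollary \ref{cor:nonconvex} cannot be lowered. Run the example with $\ell(x)=e^{sx}$, $s<1$, on a short interval $[0,h]$, and use the generator $\beta y$ on $(h,T]$. The terminal value is then multiplied by $e^{-\beta(T-h)}$. Thus, for every $\lambda<e^{\beta T}$, uniqueness can fail although $E[\exp(e^{\lambda|\xi|})]<\infty$.

\smallskip\noindent 3) Up to a change of sign, \cite{DHR15} asks whether a convex generator with $f(0)=0$ and $0\le f(z)\le C+\frac\gamma2|z|^2$ admits at most one solution such that $Y$ and $e^{\gamma Y}$ are of class (D). Theorem \ref{thm:ex2}(a) shows that uniqueness can fail in this class. It also shows that Corollary \ref{cor:convex} fails for $\beta=0$. By Theorem \ref{thm:ex2}(b) with $\psi(x)=\sqrt x$, uniqueness fails even among nonpositive solutions with all polynomial moments.

\smallskip\noindent 4) The tests are exact for the classes of generators considered. A particular generator may allow a larger uniqueness class, as the strongly convex ones do \cite{DHR15}. When $\beta>0$, Theorem \ref{thm:ex2}(b) shows that \eqref{psi} is exact for every $\lambda>\gamma$. We have not determined the exact condition on $\psi$ in the remaining case $\lambda=\gamma$, $\beta>0$.
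\end{rem}

\end{document}
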